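\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent PROOF.\ }{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The Global Markov Property for Bosons and Continuum Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the global Markov property, at every temperature and in every
dimension, for quantum lattice systems whose interactions are form-bounded
by a power less than one of the on-site energy. The conditional mutual
information is at most the area of the boundary times a stretched
exponential of the distance. We obtain the same for Bose and Fermi gases in
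the continuum with superstable, possibly singular, potentials of finite
range. Exponential decay fails, already for the ideal Fermi gas.\\
{\bf keywords} Gibbs state, conditional mutual information, quantum Markov
conjecture, quadratic form, Bose--Hubbard model, superstable potential.
\end{abstract}

\section{Introduction}

Our aim is a Markov property for the thermal states of bosons, oscillators
and gases. In a classical Gibbs state with forces of finite range, two
regions $A$ and $C$ become independent once we know the configuration in the
region $B$ that separates them. For a quantum state $\sigma$, the departure
from this property is measured by the {\em conditional mutual information}
\[
I_\sigma(A:C|B)=S(\sigma_{AB})+S(\sigma_{BC})-S(\sigma_B)-S(\sigma).
\]
Here $S$ is the von Neumann entropy, and $A,B,C$ partition the whole system.
When $I_\sigma$ is small, the state can be rebuilt after the loss of $A$ by
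an operation on $B$ alone \cite{FR,JRSWW}. It vanishes in Gibbs states of
commuting local Hamiltonians \cite{BP}. The {\em quantum Markov conjecture}
\cite{KB,Kuwahara} asserts that, without commutativity, it still decays
rapidly with $r=\dist(A,C)$, at every temperature. The property is called
{\em global} if the prefactor is at most polynomial in the size of the
regions.

For spins the conjecture is now a theorem. Chains were treated by Kato and
Brand\~ao \cite{KB} and by Kuwahara \cite{Kuwahara}, and high temperatures
by Bakshi, Liu, Moitra and Tang \cite{BLMT}. Chen and Rouz\'e \cite{CR}
reached all temperatures and dimensions, with a prefactor exponential in
$|A|$. Yang \cite{Yang} replaced $|A|$ by the area $|\partial A|$. Very
recently Nishikawa and Kuwahara \cite{NK} obtained the bound
${\rm const}\,|\partial A|e^{-r/\xi}$; they also report independent proofs
of the global property by I.~H. Kim and by Yang, which we have not seen.
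Their length $\xi$ is proportional to $kq^k(1+\beta g)$, where $q$ is the
dimension of a spin, $k$ is the number of spins in a term, and $g$ bounds
the norm of the terms at a site.

For bosons, and for any gas in the continuum, both $q$ and $g$ are infinite.
An area law is known for lattice bosons \cite{LS}, as is clustering at high
temperature \cite{TKG}, but we know of no Markov property for such
interacting systems. There are two obstacles to cutting off the energy of
each site at a level $M$. First, a singular potential excites high levels
virtually, so that in general the error is only a power of $M$. Secondly,
the number of states of a gas in a unit cell with energy below $M$ is
exponential in a power of $M$. A length polynomial in $q$ is then far too
large.

We shall overcome both obstacles, and prove that
\begin{equation}\label{main}
I_\rho(A:C|B)\le K\,|\partial A|\,\exp(-c\,r^\gamma)
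\end{equation}
for the Gibbs state $\rho$ at any temperature. The positive constants
$K,c,\gamma$ do not depend on the regions or on the volume. On the lattice
(Theorem~\ref{lattice}) we ask only that each term be form-bounded by a
power $\alpha<1$ of the on-site energy. This covers the Bose--Hubbard and
Holstein models, rotors, and anharmonic crystals. In the continuum
(Theorem~\ref{gas}) we allow either statistics, any chemical potential, and
superstable potentials of finite range, including in three dimensions those
with a Coulomb core. Nothing is assumed about phase transitions.

In \S2 we describe the systems, and a channel that removes unwanted
excitations. In \S3 we treat finite spins. We start from an inequality of
\cite{NK}, and show that a width polynomial in $\log q$ is enough. The point
is to choose the surface along which the time evolution is cut separately
for each term of an expansion. In \S4 we construct a unitary operator inside
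$B$, after which each term changes the local energy by only a small
fraction. In \S5 we show that high energies are then very rare, and prove
(\ref{main}) on the lattice. In \S6 we pass to the continuum. In \S7 we show
that for the ideal Fermi gas on a line the decay is no faster than
$\exp(-5r^{2/3})$. Thus the Markov length, which is finite for spins, is
infinite for the simplest gas.

\section{Forms, States and Entropy}

\subsection{The Hamiltonian}

Let $\Lambda$ be a box in ${\bf Z}^d$ or a discrete torus, with the maximum
metric. The boundary $\partial A$ consists of the sites of $A$ with a
neighbour in $\Lambda\setminus A$. Each site carries a separable Hilbert
space and a self-adjoint operator $h_x$, with lowest eigenvalue $1$, such
that
\[
\Tr e^{-sh_x}\le z(s)<\infty\qquad\mbox{for all }s>0.
\]
We put $h_X=\sum_{x\in X}h_x$. We fix an eigenbasis at each site, and call
an operator {\em diagonal} if it is so in the product basis. For forms,
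$|G|\le G'$ means $\pm G\le G'$.

\begin{definition}
Let $0\le\alpha<1$ and $\ell_0\ge1$. A subcritical interaction of strength
$J$ is a family of symmetric forms $V_X$, acting on the sets $X$ of diameter
at most $\ell_0$, such that $|V_X|\le Jh_X^\alpha$.
\end{definition}

In the Bose--Hubbard model $h_x=1+UN_x^2$ with $U>0$, and the hopping and
the chemical potential have $\alpha=1/2$. For oscillators in a potential
growing like $|x|^s$, $s>2$, a harmonic coupling has $\alpha=2/s$.

The sum of the $V_X$ has relative form bound zero. So
$H=h_\Lambda+\sum V_X$ is defined by the KLMN theorem \cite{RS}, and
$e^{-\beta H}$ is of trace class by the min--max principle; see
\cite[Lemma 4]{Streater}. The same principle shows that
$Z=\Tr e^{-\beta H}$ decreases when $H$ is increased or is compressed to a
subspace. We write $\rho=e^{-\beta H}/Z$.

By a {\em state} we mean a density operator $\sigma$ whose mean energy
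$\sigma(h_\Lambda)$ is finite. Its marginals have finite entropy, and
\begin{equation}\label{rel}
D(\sigma\|\rho)=\beta\sigma(H)-S(\sigma)+\log Z\ge0 .
\end{equation}
Unless we say otherwise, $K$ and $c$ are positive constants that depend only
on $d,\ell_0,\alpha,\beta$ and $z$. They may change from line to line.

By strong subadditivity \cite{LR},
\begin{equation}\label{ssa}
I_\sigma(A:C|B)\le I_\sigma(A'\!:C'|B')\qquad
\mbox{if }A\subseteq A',\ C\subseteq C'.
\end{equation}
It is therefore enough to consider a {\em slab of width $r$}, that is, a
partition
\[
A=\{\delta\le0\},\qquad B=\{0<\delta<r\},\qquad C=\{\delta\ge r\},
\]
where $\delta:\Lambda\to{\bf Z}$ obeys $|\delta(x)-\delta(y)|\le\dist(x,y)$.

Fermions are allowed. The site spaces are then graded, the basis vectors are
homogeneous, and all terms and states are even. Terms with disjoint supports
commute, and (\ref{ssa}) remains true \cite{AM}. Given a slab, we make the
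Jordan--Wigner transformation with the sites in order of increasing
$\delta$. An even operator supported in an interval of values of $\delta$
then acts only on the corresponding tensor factors. A monomial in the matrix
units of the sites becomes a tensor product of contractions. This is all
that \S3 will need.

\subsection{Resetting}

Let $Y\subseteq\Lambda$, let $e_a$ be its basis vectors, and let $e_0$ be one
of lowest energy. Given a diagonal projection $f$ on $Y$, the {\em reset of
$Y$ on $f$} is the channel ${\cal R}$ whose Kraus operators are $1-f$ and the
$|e_0\rangle\langle e_a|$ with $fe_a=e_a$. Its dual is
\begin{equation}\label{dual}
{\cal R}^*G=(1-f)G(1-f)+f\otimes\langle e_0|G|e_0\rangle .
\end{equation}
In particular ${\cal R}^*h_X^s\le h_X^s$ for $s\ge0$. Marginals on sets
disjoint from $Y$ are not changed.

\begin{lemma}\label{reset}
For any diagonal $G\ge0$ on $Y$, the reset changes the entropy of each
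marginal of $\sigma$ on a set containing $Y$ by at most
\[
\sigma(fG)+\log\left(1+\Tr fe^{-G}\right).
\]
If $Y=\{x\}$ and $f=1[h_x>E]$, then as $E\to\infty$ the changes in all
entropies, and in $\sigma(H)$, tend to zero.
\end{lemma}

\begin{pf}
Dilate the channel to an isometry, with one basis vector of the environment
for each Kraus operator. By the Araki--Lieb inequalities \cite{AL}, the
change is at most the entropy of the environment. This is at most the
Shannon entropy of the probabilities $\sigma(1-f)$ and
$\sigma(|e_a\rangle\langle e_a|)$. Now apply the Gibbs variational principle
with the energies $0$ and $G_{aa}$. For the last claim take $G=h_x$, and use
$\sigma(fh_\Lambda)\to0$ together with the Schwarz inequality in
(\ref{dual}).
\end{pf}

\section{Finite Spins of Large Dimension}

In this section all spaces have finite dimension, $H$ is a Hermitian matrix,
and $\rho=e^{-H}/Z$.

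\subsection{The Factorisation Norm}

Following \cite{NK}, let $\nu(O)$ be the infimum of
$\sum_i\|O_i'\|\,\|O_i''\|$ over the decompositions $O=\sum_iO_i'O_i''$ in
which $O_i'$ acts on $AB$ and $O_i''$ on $BC$. This is a norm, and
$\nu(O)\ge\|O\|$. For $\sigma=\rho$ the next lemma is eq.~(10) of
\cite{NK}. We need it for every $\sigma$, and repeat their argument in that
form.

\begin{lemma}\label{nk}
If $H$ is the sum of an operator on $AB$ and one on $BC$, then
\[
I_\sigma(A:C|B)\le D(\sigma\|\rho)+
\int_{\bf R}\frac{\pi\log\nu(e^{-itH})}{4\sinh^2(\pi t/2)}\,dt .
\]
\end{lemma}

\begin{pf}
By continuity we may take $\sigma$ faithful. The function
\[
F(\zeta)=\Tr\left(\sigma_{BC}^\zeta\,\sigma_B^{-\zeta}\,
\sigma_{AB}^\zeta\,\rho^{1-\zeta}\right)
\]
is analytic and bounded for $0\le{\rm Re}\,\zeta\le1$, and $|F(it)|\le1$.
The matrix $\sigma_{BC}\sigma_B^{-1}\sigma_{AB}$ has the partial traces
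$\sigma_{AB}$ and $\sigma_{BC}$. Hence $F(1)=1$ and
\[
F'(1)=-S(\sigma_{BC})+S(\sigma_B)-S(\sigma_{AB})+\sigma(H)+\log Z
=D(\sigma\|\rho)-I_\sigma .
\]
For $\zeta=1+it$, a term $O'O''$ of $\rho^{-it}$ contributes
\[
\Tr_B\left[\Tr_C(O''\sigma_{BC}^\zeta)\,\sigma_B^{-\zeta}\,
\Tr_A(\sigma_{AB}^\zeta O')\right].
\]
Since $\|G\sigma_B^{-1/2}\sigma_{AB}^{1/2}\|_2=\|G\|_2$ for $G$ on $B$,
duality gives
$\|\sigma_B^{-1/2}\Tr_A(\sigma_{AB}^\zeta O')\|_2\le\|O'\|$, and similarly
for the other factor. So $|F(1+it)|\le\nu(e^{itH})$. Hirschman's form of the
three-lines theorem \cite{Hirschman} now gives
\[
\log|F(1-\eta)|\le\int_{\bf R}
\frac{\sin\pi\eta\;\log\nu(e^{itH})}{2(\cosh\pi t-\cos\pi\eta)}\,dt
\le\eta\int_{\bf R}\frac{\pi\log\nu(e^{itH})}{4\sinh^2(\pi t/2)}\,dt .
\]
Divide by $\eta$ and let $\eta\downarrow0$.
\end{pf}

\subsection{Choosing the Cut}

\begin{theorem}\label{finite}
There is an absolute constant $K_0$ with the following property. Take a slab
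of width $r$, and let $H=\sum\Phi_X$, where each $X$ has diameter at most
$\ell\ge1$. Put $v=(2\ell+1)^d$. Suppose that the sites of $B$ have dimension
at most $q$, and that
\[
\sum_{X:\,x\in X\subseteq B}\|\Phi_X\|\le g\qquad\mbox{for all }x,
\]
where $q\ge2$ and $g\ge1$. If $m$ is a positive integer and
$r\ge K_0gv^4(m+\log q)^3$, then every state obeys
\[
I_\sigma(A:C|B)\le D(\sigma\|\rho)+2g|B|e^{-m}.
\]
\end{theorem}

\begin{pf}
Put
\[
\tau_0=\frac1{6e^2gv},\quad N=\lceil2v\log q\rceil,\quad
k=\left\lceil\frac{m+2v\log q}{\tau_0}\right\rceil,\quad P=N(2k+6)+7,
\]
and $\lambda=(m+1)\ell$, $t_0=k\tau_0$. For a suitable $K_0$ we have
$r>(P+1)\lambda$. Divide $\Lambda$ into layers
\[
\Sigma_0=\{\delta\le\lambda\},\quad
\Sigma_j=\{j\lambda<\delta\le(j+1)\lambda\}\ \ (0<j<P),\quad
\Sigma_P=\{\delta>P\lambda\}.
\]
Every term not inside $\Sigma_0$ or $\Sigma_P$ lies in $B$. Let $V_j$ be the
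sum of the terms meeting both $\Sigma_{j-1}$ and $\Sigma_j$, and put
\[
H_0=H-\sum_jV_j,\qquad H_e=H_0+\sum_{j\ \rm even}V_j,\qquad
H_o=H_0+\sum_{j\ \rm odd}V_j .
\]

{\em One time step.} We use the decomposition of Haah, Hastings, Kothari and
Low \cite{HHKL}, keeping its error exactly:
\[
e^{-isH}={\cal Y}(s)^*e^{-isH_o}{\cal E}(s),\qquad
{\cal Y}(s)=e^{-isH_0}e^{isH_e}.
\]
Each of the first two factors is a {\em row}, that is, a tensor product of
unitaries on disjoint pairs of adjacent layers. As $P$ is odd, the terms
inside $\Sigma_0$ and $\Sigma_P$ cancel from ${\cal Y}$. Differentiation
gives $i\dot{\cal E}=E(s){\cal E}$, where
\[
E(s)=\sum_{j\ \rm odd}E_j(s),\qquad
E_j(s)=e^{isH_o}\left({\cal Y}V_j{\cal Y}^*-V_j\right)e^{-isH_o}.
\]
The operator $E_j$ acts on the layers $\Sigma_{j-3},\dots,\Sigma_{j+2}$.

Expand the three conjugations in $E_j$ in nested commutators of the $\Phi_X$.
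For the four {\em end} values $j=1,3,P-2,P$, leave the outer conjugation
unexpanded. Then only terms in $B$ occur in the commutators. An $i$-fold
commutator acts on at most $(i+1)v$ sites. The norms of those that start from
$\Phi_X$ add up to at most $i!\,(2gv)^i\|\Phi_X\|$, and the three exponential
series supply a factor $(3|s|)^i/i!$.

The terms of order $i\le m$ in ${\cal Y}V_j{\cal Y}^*-V_j$ cancel. Indeed
their supports have diameter at most $\lambda$, so they contain no term of
$V_{j\pm1}$. They are therefore unchanged if $H_e$ is replaced by $H_0$,
which makes ${\cal Y}=1$.

Call each remaining term, divided by its norm, a {\em defect}. It acts within
six consecutive layers. Its {\em size} is the number of its sites, except
that we give size zero to the defects of the four end values. We have shown
that for $|s|\le\tau_0$ we can write $E(s)=\sum_Oc_O\,O$, a sum over defects,
with
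\begin{equation}\label{defects}
\sum_O|c_O|\,e^{{\rm size}(O)/v}\le g|B|\sum_{i>m}e^{i+1}(6gv|s|)^i
\le2g|B|e^{-m}|s|/\tau_0 .
\end{equation}

{\em Products of rows and defects.} Let $\Pi$ be a product, in any order, of
$2k$ rows and of defects of total size $s_*$. We claim that
\begin{equation}\label{claim}
\nu(\Pi)\le e^{s_*/v}.
\end{equation}
Let {\em cut $b$} be the division between $\Sigma_b$ and $\Sigma_{b+1}$.
Consider the $N$ zones of cuts $b_0\le b\le b_0+2k$, where
$b_0=6+i(2k+6)$ and $0\le i<N$. The six layers of a defect straddle cuts of
at most one zone, and those of an end defect straddle none. So there is a
zone for which the straddling defects have total size at most $s_*/N$.
Expand these defects, and only these, in monomials of matrix units. This
writes $\Pi$ as a sum of at most $q^{2s_*/N}\le e^{s_*/v}$ products, with
coefficients of modulus at most $1$. In each product, every factor other
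than a row is a tensor product of contractions across every cut of the zone.

It remains to write such a product as a single $O'O''$. Build it up by
multiplying on the left, starting from $O'=O''=1$ and $b=b_0$. Suppose that
$O'$ acts to the left of cut $b$, and $O''$ to the right of cut $b_0$. If the
next factor is $G'\otimes G''$ across cut $b$, then $G''$ commutes with $O'$,
and the product becomes $(G'O')(G''O'')$. A row that does not factorise
across cut $b$ does so across cut $b+1$, and in that case we first increase
$b$ by one. This happens at most $2k$ times, so $b$ stays in the zone. At the
end $O'$ and $O''$ are contractions on $AB$ and $BC$. This proves
(\ref{claim}).

{\em Summation.} For $|t|\le t_0$ write $e^{-itH}=(e^{-itH/k})^k$, and expand
each ${\cal E}(t/k)$ in its Dyson series. By (\ref{defects}) and
(\ref{claim}),
\[
\log\nu(e^{-itH})\le k\int_0^{|t|/k}2g|B|e^{-m}\frac{s}{\tau_0}\,ds
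=g|B|e^{-m}\frac{t^2}{t_0}.
\]
For $|t|>t_0$ use the Dyson series in $V_1$. The evolution under $H-V_1$
factorises across cut $0$. Also $V_1$ is a sum of tensor products whose norms
add up to at most $g|B|q^{2v}$. Thus
$\log\nu(e^{-itH})\le g|B|q^{2v}|t|$.

We have $t_0\ge1$. Against the kernel of Lemma~\ref{nk}, the function $t^2$
has integral $2/3$, and $|t|\,1[|t|>t_0]$ has integral at most $e^{-t_0}$.
Since $q^{2v}e^{-t_0}\le e^{-m}$, the theorem follows.
\end{pf}

\section{Dressing the Interaction}

We return to unbounded operators. In this section, and up to
Theorem~\ref{stable}, we fix a slab and an integer $n\ge K$, and assume that
\begin{equation}\label{strength}
|V_X|\le n\,h_X^\alpha\qquad\mbox{for }X\subseteq B.
\end{equation}
The other terms may have any finite strength. We put
\[
M=n^{(2d+2)/(1-\alpha)},\qquad w_X=M+h_X,\qquad \ell=n\ell_0,\qquad
B_1=\{\ell_0<\delta<r-\ell_0\}.
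\]

\subsection{Removing One Term}

As in \cite{Streater}, we measure a form by placing it between resolvents,
though here with a fractional power. For a symmetric form $G$ and a
skew-symmetric operator $T$, both on $X$, put
\[
\|G\|_X=\|w_X^{-\alpha/2}Gw_X^{-\alpha/2}\|,\qquad
\|T\|'_X=\|w_X^{1/2}Tw_X^{-1/2}\| .
\]
Taking adjoints and interpolating, we get
$\|w_X^\theta Tw_X^{-\theta}\|\le\|T\|'_X$ for $|\theta|\le1/2$. Neither norm
increases when $X$ is enlarged to $Y$. For $G$ this is clear, and for $T$ it
follows from
$\|w_Y^{1/2}T\psi\|^2=\|w_X^{1/2}T\psi\|^2+\|Th_{Y\setminus X}^{1/2}\psi\|^2$.
Hence
\begin{equation}\label{comm}
\|[T,G]\|_{X\cup X'}\le2\|T\|'_X\|G\|_{X'} .
\end{equation}
Write $w_a$ for the eigenvalue of $w_X$ on $e_a$. We call a form $G$ on $X$
{\em narrow} if $G_{ab}=0$ whenever $|\log(w_a/w_b)|\ge1/n$.

\begin{lemma}\label{homological}
There are linear maps $G\mapsto G^\flat$ and $G\mapsto\Gamma G$, with
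$G^\flat$ symmetric and narrow and $\Gamma G$ skew-adjoint, such that
\[
[\Gamma G,h_X]=G^\flat-G,\qquad\|G^\flat\|_X\le K\|G\|_X,\qquad
\|\Gamma G\|'_X\le KnM^{\alpha-1}\|G\|_X .
\]
\end{lemma}

\begin{pf}
Fix a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. With
$t=\log(w_a/w_b)$, define
\[
G^\flat_{ab}=\chi(nt)G_{ab},\qquad
(\Gamma G)_{ab}=\frac{1-\chi(nt)}{w_a-w_b}\,G_{ab}.
\]
The identity is immediate. Multiplication of the matrix elements by a
function $\phi(t)=\int\hat\phi(s)e^{ist}ds$ is the map
$G\mapsto\int\hat\phi(s)w_X^{is}Gw_X^{-is}ds$. Its norm is at most
$\|\hat\phi\|_1\le K(\|\phi\|_2\|\phi'\|_2)^{1/2}$. For $\chi(nt)$ this is
independent of $n$.

The operator $w_X^{1/2}(\Gamma G)w_X^{-1/2}$ is obtained from
$w_X^{-\alpha/2}Gw_X^{-\alpha/2}$ by applying the multiplier
\[
\phi(t)=\frac{e^{(1+\alpha)t/2}}{e^t-1}\,(1-\chi(nt))
\]
and then multiplying on the right by $w_X^{\alpha-1}$. Because $\alpha<1$,
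the function $\phi$ decays exponentially at both ends. So
$\|\phi\|_2\le Kn^{1/2}$ and $\|\phi'\|_2\le Kn^{3/2}$.
\end{pf}

\subsection{Removing $n$ Orders}

We now make a local Schrieffer--Wolff transformation \cite{BDL}. As in the
theory of prethermalisation \cite{ADHH}, we stop it at a high finite order.

\begin{theorem}\label{dress}
There are a unitary $U$ acting in $B$, which preserves the form domain, a
number $\epsilon=KnMe^{-n}\le1$, and a Hamiltonian
\[
H'=h_\Lambda+\epsilon h_B+\sum_XW_X,\qquad{\rm diam}\,X\le\ell,
\]
with $W_X=V_X$ for $X\not\subseteq B$, such that
\begin{enumerate}
\item[(a)] $\sum_{X:\,x\in X\subseteq B}\|W_X\|_X\le Kn$ for every $x$;
\item[(b)] $W_X$ is narrow if $X\subseteq B_1$;
\item[(c)] $UHU^*\le H'\le UHU^*+2\epsilon h_B$ and $U^*h_BU\le KnMh_B$.
\end{enumerate}
\end{theorem}

\begin{pf}
Let $v_0=(2\ell_0+1)^d$. A {\em family of order $k$} is a collection
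$G_k=(G_{k,X})$, indexed by sets $X\subseteq B$ with $|X|\le kv_0$ and
diameter at most $k\ell_0$. For a series $G=\sum_{k\ge1}G_k$ put
\[
\tn{G}=\sum_ke^k\max_x\sum_{X\ni x}\|G_{k,X}\|_X ,
\]
and define $\tn{T}'$ in the same way. We assign the commutator of two
overlapping terms to the union of their sets, and add their orders. By
(\ref{comm}), families of orders $j$ and $k$ obey
\begin{equation}\label{lie}
\tn{[T_j,G_k]}\le2(j+k)v_0\,\tn{T_j}'\,\tn{G_k}.
\end{equation}
Since $w_X^\alpha\le2Mh_X$, the form defined by a series obeys
\begin{equation}\label{toform}
|G|\le2M\tn{G}\,h_B .
\end{equation}

Apply Lemma~\ref{homological} term by term when $X\subseteq B_1$. For other
$X$ put $G^\flat=G$ and $\Gamma G=0$. In both cases
$[\Gamma G,h_\Lambda]=G^\flat-G$. Let $V$ be the family $(V_X)_{X\subseteq B}$
of order one, so that $\tn{V}\le K_1n$ for a constant $K_1$. Consider the
equation
\begin{equation}\label{fixed}
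G=e^{\ad T}V+\sum_{j\ge1}\frac{(\ad T)^j}{(j+1)!}\,(G^\flat-G),
\qquad T=\Gamma G,
\end{equation}
with all orders above $n$ discarded. The part of order $k$ on the right
involves only lower orders of $G$. So $n$ iterations from $G=0$ give a
solution.

If $\tn{G}\le2K_1n$, then
$\theta:=2nv_0\tn{T}'\le Kn^3M^{\alpha-1}\le K/n$. By (\ref{lie}), the right
side of (\ref{fixed}) then has norm at most
$K_1n+Kn(e^\theta-1)\le2K_1n$, since $n$ is large. Hence the solution obeys
these bounds.

Let $U=e^T$. The operator $T$ acts in $B_1$, so it commutes with every $V_X$
for which $X\not\subseteq B$. It is bounded on the form domain of
$h_\Lambda$. Therefore, as forms, and now with nothing discarded,
\[
U(h_\Lambda+V)U^*-h_\Lambda=
\sum_{j\ge0}\frac{(\ad T)^j}{j!}V+
\sum_{j\ge0}\frac{(\ad T)^j}{(j+1)!}(G^\flat-G).
\]
On a series of orders at most $n$, the map $(\ad T)^j$ has norm at most
$(j+1)!\,\theta^j$, by (\ref{lie}). So both sums have norm at most $Kn$.

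By (\ref{fixed}), their part of order at most $n$ is $G^\flat$. This defines
the $W_X$ with $X\subseteq B$, and gives (a) and (b). The higher orders carry
a weight at least $e^n$ in the norm. Their sum $R$ therefore obeys
$|R|\le KnMe^{-n}h_B=\epsilon h_B$, as in (\ref{toform}). This is the first
part of (c).

Finally, $U^*h_BU-h_B=U^*h_\Lambda U-h_\Lambda$ is given by the second sum
with changes of sign. The other part of (c) follows from (\ref{toform}).
\end{pf}

\section{The Markov Property on the Lattice}

Let $\rho'$ be the Gibbs state of $H'$. For any state $\sigma$ put
$\sigma'=U\sigma U^*$ and
\[
{\cal D}=D(\sigma\|\rho)+e^{-n/65}\sigma(h_B),\qquad
{\cal D}'=D(\sigma'\|\rho')+e^{-n/65}\sigma'(h_B).
\]
Since $U$ acts in $B$, and by (\ref{rel}) and Theorem~\ref{dress}(c),
\begin{equation}\label{transfer}
I_{\sigma'}=I_\sigma,\qquad |B|e^{-n}\le{\cal D}'\le K(nM)^2\,{\cal D}.
\end{equation}

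\subsection{High Energies are Rare}

Let $B_2=\{\ell_0+(n+1)\ell<\delta<r-\ell_0-(n+1)\ell\}$. For $x\in B_2$ and
$0\le j\le n$, let $Y_j(x)\subseteq B_1$ be the ball of radius $(n+1-j)\ell$
about $x$, and put
\[
f_j(x)=1\left[w_{Y_j(x)}>40Me^{j/n}\right].
\]
We use the hole-filling device of elliptic theory \cite{Widman}.

\begin{lemma}\label{tails}
$\displaystyle\sum_{x\in B_2}\sigma'\left(f_n(x)h_{Y_n(x)}\right)
\le Kn^{2d}\,{\cal D}'$.
\end{lemma}

\begin{pf}
Fix $x$ and $j<n$. Write $Y=Y_{j+1}$, $Y'=Y_j$, $f=f_{j+1}$ and $f'=f_j$.
Then $f\le f'$ and $|Y'|\le Kn^{2d}\le M$. Put
\[
G=(1+\epsilon)h_{Y'}+\sum_{X\cap Y\ne\emptyset}W_X .
\]
This acts on $Y'$, and $H'-G$ acts trivially on $Y$. By (a), the sum is
bounded by $Kn|Y|M^{\alpha-1}w_{Y'}\le\frac12w_{Y'}$. So
\[
\tfrac12h_{Y'}-M\le G\le3h_{Y'}+M .
\]
A narrow term in $Y'$ changes $w_{Y'}$ by a factor at most $e^{1/n}$, whence
$fG(1-f')=0$. Let ${\cal R}$ be the reset of $Y$ on $f$, and put $p=f'-f$.
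By (\ref{dual}),
\[
G-{\cal R}^*G=f'Gf'-pGp-f\otimes\langle e_0|G|e_0\rangle .
\]
We have $h_{Y'}\ge39M$ on the range of $f'$, and $h_Y\ge39M$ on that of $f$.
Thus
\begin{align*}
H'-{\cal R}^*H'&\ge\tfrac14f'h_{Y'}-4ph_{Y'}
-f\left(3h_{Y'\setminus Y}+4M\right)\\
&\ge\tfrac18fh_Y-4\left(f'h_{Y'}-fh_Y\right).
\end{align*}
Also $\Tr fe^{-\beta h_Y/16}\le e^{-\beta M}z(\beta/32)^{|Y|}\le e^{-n}$.
By Lemma~\ref{reset}, the reset lowers the entropy by at most
$\frac\beta{16}\sigma'(fh_Y)+e^{-n}$.

Divide $B_2$ into at most $Kn^{2d}$ classes, in each of which the balls
$Y_0(x)$ are disjoint. Fix a class, and let $a_j$ be the sum of
$\sigma'(f_jh_{Y_j})$ over it. Make the above reset at all points of the
class. The relative entropy of the resulting state with respect to $\rho'$
is not negative, so
\[
0\le D(\sigma'\|\rho')-\beta\left[\tfrac1{16}a_{j+1}-4(a_j-a_{j+1})\right]
+|B|e^{-n}.
\]
Hence $a_{j+1}\le\frac{64}{65}a_j+K{\cal D}'$. As $a_0\le\sigma'(h_B)$, we
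get $a_n\le K{\cal D}'$. Now sum over the classes.
\end{pf}

\subsection{Truncation}

Put $\kappa=13(d+1)/(1-\alpha)$.

\begin{theorem}\label{stable}
Suppose that $n\ge K$, that (\ref{strength}) holds, and that the slab has
width $r\ge n^\kappa$. Then every state obeys
\[
I_\sigma(A:C|B)\le n^\kappa\left[D(\sigma\|\rho)+e^{-n/65}\sigma(h_B)\right].
\]
\end{theorem}

\begin{pf}
Let ${\cal R}$ reset each site $x\in B_2$ on the projection $1[h_x>300M]$,
which is at most $f_n(x)$. Use Lemma~\ref{reset} with $G=h_x$, and then
Lemma~\ref{tails}. We find that ${\cal R}$ changes the entropy of any
marginal of $\sigma'$ by at most $Kn^{2d}{\cal D}'$.

We turn to the energy. The on-site terms are not increased. Let $X$ contain a
point $x\in B_2$, so that $X\subseteq Y_n(x)$, and put
$p=1[w_X>40eM]\le f_n(x)$. The term $W_X$ is narrow and $40e^2<300$. So
${\cal R}^*W_X-W_X$ vanishes on the range of $1-p$, and
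\[
|{\cal R}^*W_X-W_X|\le2\|W_X\|_X\,p\,w_X\le4\|W_X\|_X\,f_n(x)h_{Y_n(x)} .
\]
By (a) and Lemma~\ref{tails}, the mean of $H'$ rises by at most
$Kn^{2d+1}{\cal D}'$.

Next reset each remaining site above a level so high that the further changes
add up to at most ${\cal D}'$ (Lemma~\ref{reset}). The resulting state
$\sigma''$ lives on a product of finite-dimensional spaces. Let $\rho''$ be
the Gibbs state of the compression $H''$ of $H'$ to this product. Compression
lowers the partition function, so
\[
D(\sigma''\|\rho'')+|I_{\sigma''}-I_{\sigma'}|\le Kn^{2d+1}{\cal D}' .
\]

By (\ref{ssa}) we may pass to the slab $B_2$, whose width is at least $r/2$.
Apply Theorem~\ref{finite} there to $\beta H''$, with
\[
m=n,\qquad v\le Kn^d,\qquad g=Kn^{d+1}M,\qquad \log q\le300M+\log z(1).
\]
It requires a width $Kn^{5d+1}M^4\le Kn^{\kappa-4}$, which we have. Therefore
$I_{\sigma'}\le Kn^{d+1}M{\cal D}'$. By (\ref{transfer}),
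$I_\sigma\le Kn^{d+3}M^3{\cal D}\le n^\kappa{\cal D}$.
\end{pf}

\begin{theorem}\label{lattice}
Take any subcritical interaction of strength $J$, any $\beta>0$, and any
partition $A,B,C$ of $\Lambda$ with $\dist(A,C)=r$. Then
\[
I_\rho(A:C|B)\le K|\partial A|\exp(-c\,r^\gamma),\qquad
\gamma=\frac{1-\alpha}{13(d+1)},
\]
where $K$ and $c$ depend only on $d,\ell_0,\alpha,\beta,z$ and $J$.
\end{theorem}

\begin{pf}
Let $E=\rho(h_x)$ be the largest mean energy of a site. Reset that site with
$f=1$, and use (\ref{rel}) and Lemma~\ref{reset} with $G=\beta h_x/2$. By
Jensen's inequality,
\[
\tfrac12E\le K+2J\sum_{X\ni x}\rho(h_X^\alpha)\le K+KE^\alpha .
\]
So $E\le K$.

By (\ref{ssa}) we may take the slab with $\delta=\dist(\cdot,A)$. Then
$|B|\le(2r+1)^d|\partial A|$. For large $r$, apply Theorem~\ref{stable} with
$\sigma=\rho$ and $n=\lfloor r^{1/\kappa}\rfloor$.

For bounded $r$ we use the area-law argument of \cite{WVHC}. Putting
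$\sigma=\rho_A\otimes\rho_{BC}$ in (\ref{rel}), we get
\[
I_\rho(A:C|B)\le S(\sigma)-S(\rho)\le\beta[\sigma(H)-\rho(H)]
\le K|\partial A|,
\]
since only the terms that cross the boundary of $A$ contribute.
\end{pf}

\section{Gases in the Continuum}

Let ${\bf T}=({\bf R}/L{\bf Z})^d$, with the maximum metric, where $L$ is a
large integer. It is tiled by the unit cubes centred at the points of
$\Lambda=({\bf Z}/L{\bf Z})^d$. On the Bose or Fermi Fock space ${\cal F}$
over $L^2({\bf T})$ consider
\[
H={\cal T}-\mu N+{\cal U},\qquad{\cal T}=-\sum_i\Delta_i,\qquad
{\cal U}=\sum_{i<j}u(\xi_i-\xi_j),
\]
where the $\xi_i$ are the positions and $\mu$ is any real number.

We assume that $u$ is even, bounded below and of compact support, and that
$u\in L^p$ for some $p>\max\{1,d/2\}$. We also assume that it is
{\em superstable} \cite{Ruelle}: for some $a>0$ and $b$,
\[
{\cal U}\ge a\sum_yn_y^2-bN,
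\]
where $n_y$ is the number of particles in the cube $y$. By periodic
repetition, this inequality in ${\bf R}^d$ implies the same on ${\bf T}$. It
holds, for example, if $u\ge0$ and $u$ has a positive lower bound near the
origin. In this section constants depend only on $d,u,\beta$ and $\mu$, and
$\alpha=\max\{1/2,d/(2p)\}$.

By superstability the Gibbs state $\rho$ exists. It has finite kinetic energy
and finite moments of $N$. The $j$-th eigenvalue of its one-particle density
matrix, and so of any compression of that matrix, is thus $O(j^{-1-2/d})$.
Subadditivity over the eigenmodes shows that all the entropies below are
finite.

\subsection{Smooth Cells}

Sharp cells would have infinite kinetic energy. We use instead the smooth
projections of Coifman and Meyer \cite{CM}, in each coordinate. They are
mutually orthogonal projections $P_x$, $x\in\Lambda$, with sum $1$, and are
translates of one another. Each is a finite sum of coordinate reflections
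multiplied by smooth functions. Also $P_x=1_{Q_x}P_x1_{Q_x}$, where $Q_x$ is
the cube of side $3/2$ about $x$.

The space ${\cal F}$ is the (graded) tensor product of the Fock spaces over
the $P_xL^2$. Let $t_x\ge1$ be the operator on $P_xL^2$ whose form is
$\|\psi\|_{H^1}^2$. Let $h_x-1$ be its second quantisation, and let $N_x$ be
the number operator of the site. We write $t_X=\bigoplus_{x\in X}t_x$ and
$N_X=\sum_{x\in X}N_x$.

\begin{lemma}\label{cells}
We may take $\log z(s)\le Ks^{-1-d/2}$ for $s\le1$. Moreover
$H+L^d=h_\Lambda+\sum V_X$, where the sets $X$ have bounded diameter, $V_X$
commutes with $N_X$, and $|V_X|\le KN_X^2h_X^\alpha$.
\end{lemma}

\begin{pf}
The eigenvalues of $t_x$ dominate those of $1-\Delta$ in $Q_x$ with Dirichlet
conditions. Since $\log\Tr e^{-sh_x}\le(1-e^{-s})^{-1}\Tr e^{-st_x}$, the
first claim follows.

There are three kinds of term. The first is $-(1+\mu)N_x$, which obeys the
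bound.

The second is the second quantisation of
$\theta=-P_x\Delta P_y-P_y\Delta P_x$, for neighbours $X=\{x,y\}$.
Reflections commute with $\Delta$, so $P_y\Delta P_x=P_y[\Delta,P_x]P_x$ is
bounded from $H^1$ to $L^2$. Thus $\|\theta\psi\|\le K\|t_X^{1/2}\psi\|$. The
square root is operator monotone, so $|\theta|\le Kt_X^{1/2}$. The second
quantisation is therefore bounded by $K(N_Xh_X)^{1/2}$.

For the third kind, write $u(\xi_1-\xi_2)$ as a sum over the cubes $y$ of
\[
u_y=\tfrac12u(\xi_1-\xi_2)\left[1_y(\xi_1)+1_y(\xi_2)\right].
\]
Each $u_y$ involves only the sites of a ball $X$ of fixed radius about $y$.
By the H\"older and Sobolev inequalities, $|u_y|\le K(1-\Delta_1)^\alpha$.
On $\bigoplus_{x\in X}P_xL^2$ we have
$\|\psi\|_{H^1}\le K\|t_X^{1/2}\psi\|$, and by interpolation
$\|\psi\|_{H^\alpha}\le K\|t_X^{\alpha/2}\psi\|$. Summing over the pairs of
particles gives the bound.
\end{pf}

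\subsection{The Number of Particles}

The factor $N_X^2$ keeps the interaction from being subcritical. We control
it by an estimate in the spirit of \cite{Ruelle}, using localisation in Fock
space as in \cite{HLS}.

\begin{lemma}\label{number}
For all $x$ and $m\ge1$ we have $\rho(h_x)\le K$ and
$\rho(1[N_x>m])\le K\exp(-c\,m^{1/(2d)})$.
\end{lemma}

\begin{pf}
Fix an integer $\ell_1$ exceeding the range of $u$ by at least $1$. Let
$\Omega_j$ be the union of the cubes $y$ with $\dist(x,y)\le j\ell_1$. Let
$N(\Omega_j)$ and $q_j$ be the sums of $n_y$ and of $n_y^2$ over these cubes.
For $j\ge1$, let $\eta$ and $\chi$ be the cosine and sine of
$\frac\pi2\min\{1,\dist(\cdot,\Omega_j)\}$.

The isometry $\psi\mapsto\chi\psi\oplus\eta\psi$ induces an isometry
${\cal J}:{\cal F}\to{\cal F}\otimes{\cal F}$. Let $\vartheta$ be a symmetric
Lipschitz function of the configuration, and put $F=\sin\vartheta$. Apply to
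$\rho$ the isometry
\[
\Psi\mapsto(\cos\vartheta\,\Psi)\oplus{\cal J}F\Psi\in
{\cal F}\otimes({\bf C}\oplus{\cal F}),
\]
and call the two marginals $\rho_1$ and $\rho_2$. In words, with probability
$F^2$ we go through the particles and delete each with probability
$\eta(\xi_i)^2$. The state $\rho_2$ describes the deleted particles.

By the IMS formula,
\[
\rho_1({\cal T})+\rho_2({\cal T})\le\rho({\cal T})+\rho(|\nabla\vartheta|^2)
+K\rho\left(F^2N(\Omega_{j+1})\right).
\]
A deletion removes every particle in $\Omega_j$. A deleted and a surviving
particle can interact only if both lie in
$\Omega_{j+1}\setminus\Omega_{j-1}$. Since $u$ is superstable and bounded
below, the deletion lowers ${\cal U}-\mu N$ by at least
\[
aq_j-KN(\Omega_{j+1})-K(q_{j+1}-q_{j-1}).
\]
Further, $S(\rho)-S(\rho_1)\le S(\rho_2)$. The deleted particles lie in
$\Omega_{j+1}$. So the Gibbs principle, with Neumann bracketing into unit
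cubes, gives for any $\Theta\ge0$
\[
S(\rho_2)\le\tfrac\beta2\rho_2({\cal T})
+\rho\left(F^2[N(\Omega_{j+1})+\Theta]\right)+\omega_j,\qquad
\omega_j=\log\left(1+e^{Kj^d-\Theta}\right).
\]
Insert these three estimates in $D(\rho_1\|\rho)\ge0$, and use
$KN(\Omega_{j+1})\le\frac a2q_{j+1}+K'j^d$. We get
\begin{equation}\label{fill}
\rho_2({\cal T})+\rho(F^2q_{j+1})\le
K\rho\left(F^2[q_{j+1}-q_{j-1}+\Theta+j^d]+|\nabla\vartheta|^2\right)
+K\omega_j .
\end{equation}

First take $F=1$ and $\Theta=0$. Then
$\rho(q_{j-1})\le\theta\rho(q_{j+1})+Kj^d$ with a constant $\theta<1$. For
fixed $L$ the sequence $\rho(q_j)$ is bounded, so iteration gives
$\rho(q_j)\le K(1+j)^d$. With $j=1$, (\ref{fill}) now gives
$\rho_2({\cal T}+N)\le K$. Since $P_x=P_x\eta$ and $P_x$ is bounded on $H^1$,
it follows that $\rho(h_x)\le K$.

Now let $m$ be large, let $j\le m^{1/(2d)}$, and take $\Theta=m^{3/4}$.
Consider the increasing events ${\cal A}_j=\{N(\Omega_j)\ge m-j\}$, and
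choose
\[
\vartheta=\frac\pi2\min\Big\{1,\Big(\sum_i\eta(\xi_i)^2-m+j\Big)_+\Big\}.
\]
Then $F=1$ on ${\cal A}_{j-1}$, and $F=0$ outside ${\cal A}_{j+1}$. The
function $|\nabla\vartheta|^2$ is at most $Kq_{j+1}$, and vanishes almost
everywhere outside ${\cal A}_{j+1}\setminus{\cal A}_{j-1}$. On
${\cal A}_{j+1}$ we have $q_{j+1}\ge m/2$, so the terms $\Theta+j^d$ are
absorbed by the left side of (\ref{fill}).

With $b_j=\rho(1_{{\cal A}_j}q_j)$, we are left with
\[
b_{j-1}\le K(b_{j+1}-b_{j-1})+Ke^{-\sqrt m}.
\]
We iterate this, and use $b_j\le K(1+j)^d$ at the last step. The result is
$b_1\le K\exp(-c\,m^{1/(2d)})$. Finally, $N_x$ commutes with $N(\Omega_1)$
and does not exceed it.
\end{pf}

\subsection{The Markov Property}

For $A\subseteq{\bf T}$, let $|\partial A|$ be the number of unit cubes that
meet the boundary of $A$.

\begin{theorem}\label{gas}
For either statistics, every $\beta>0$ and every real $\mu$, there are
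constants $r_0,K,c>0$, independent of $L$, with the following property. If
$A,B,C$ is a measurable partition of ${\bf T}$ and $r=\dist(A,C)\ge r_0$,
then
\[
I_\rho(A:C|B)\le K|\partial A|\exp(-c\,r^\gamma),\qquad
\gamma=\frac{1-\alpha}{52\,d(d+1)} .
\]
\end{theorem}

\begin{pf}
Let $A'=\{x:Q_x\cap A\ne\emptyset\}$. Let $A',B',C'$ be the slab of width
$r'=\lfloor r\rfloor-2$ defined by $\delta=\dist(\cdot,A')$. Then
$|B'|\le Kr^d|\partial A|$. The spaces $L^2(A)$ and $L^2(C)$ lie in the sums
of the $P_xL^2$ over $A'$ and $C'$ respectively. So (\ref{ssa}) applies, and
it is enough to bound $I_\rho(A'\!:C'|B')$.

Reset each site of $B'$ on $1[N_x>m]$, and each other site on $1[N_x>m']$,
where $m'\ge m$. Call the result $\sigma$. We write $\varepsilon(m)$ for any
quantity bounded by $K\exp(-c\,m^{1/(2d)})$.

Consider one reset in $B'$. Let $s^{d+2}$ be the bound on $\rho(f)$ from
Lemma~\ref{number}; for large $m$ we have $s\le1$. In Lemma~\ref{reset} take
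$G=sh_x+Ks^{-1-d/2}$, with $K$ so large that $\Tr e^{-G}\le e^{-1/s}$. Each
entropy then changes by at most $Ks=\varepsilon(m)$.

Since $V_X$ commutes with $N_X$, the resets do not alter it on the subspace
$N_X\le m$. By Lemma~\ref{cells} and H\"older's inequality, its mean changes
by at most
\[
K\rho\left(1[N_X>m]N_X^2h_X^\alpha\right)\le
K\rho\left(1[N_X>m]N_X^{2/(1-\alpha)}\right)^{1-\alpha}\rho(h_X)^\alpha .
\]
By Lemma~\ref{number} this is $\varepsilon(m)$. For sites outside $B'$, and
for terms that do not meet $B'$, the same estimates hold with $m'$ in place
of $m$.

Let $\tilde\rho$ be the Gibbs state of $H$ compressed to the truncated
spaces. On taking $m'$ large enough, we have
\[
D(\sigma\|\tilde\rho)+|I_\sigma-I_\rho|\le|B'|\varepsilon(m),\qquad
\sigma(h_{B'})\le K|B'| .
\]
The compressed interaction is subcritical, and inside $B'$ its strength is at
most $Km^2$. Take $n=\lfloor r'^{1/\kappa}\rfloor$, and
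$m=\lfloor c\sqrt n\rfloor$ with $c$ so small that (\ref{strength}) holds.
Theorem~\ref{stable} gives $I_\rho\le Kr|B'|\exp(-c\,n^{1/(4d)})$, and the
result follows.
\end{pf}

\section{Failure of Exponential Decay}

\begin{theorem}\label{lower}
Take the ideal Fermi gas on a circle of length $L$, with $\beta=1$ and
$\mu=0$. Let $A=[-1,0]$ and $C=[r,r+1]$, and let $B$ be the rest. For all
large $r$,
\[
\liminf_{L\to\infty}I_\rho(A:C|B)\ge\exp(-5r^{2/3}).
\]
\end{theorem}

\begin{pf}
The one-particle density matrix is $G=(1+e^{-\Delta})^{-1}$. The entropy of a
region $Y$ is $\Tr s(G_Y)$, where $G_Y$ is the compression to $L^2(Y)$ and
$s(x)=-x\log x-(1-x)\log(1-x)$. As in \cite{AHP}, we reduce the problem to
determinants. By differentiation,
\[
s(x)=\int_0^\infty\left[\log\left(1+\frac x\lambda\right)
-\frac x{1+\lambda}\right]d\lambda
+\int_1^\infty\left[\log\left(1-\frac x\lambda\right)
+\frac x\lambda\right]d\lambda .
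\]
The terms linear in $x$ cancel from $I_\rho$. Put $Q=(1\pm G/\lambda)^{-1}$
and $\Xi=Q_A^{-1/2}1_AQ1_CQ_C^{-1/2}$. By Jacobi's identity for
complementary minors, each logarithm contributes
\[
\log\frac{\det Q_A\det Q_C}{\det Q_{A\cup C}}=-\log\det(1-\Xi^*\Xi)
\ge\|\Xi\|_2^2 .
\]
We drop the second integral. In the first, $Q\le1$, and so
$\|\Xi\|_2\ge\|1_AQ1_C\|_2$. Substitute $e^\omega=1+1/\lambda$, for which
$1-Q=(1+\lambda)^{-1}(1+e^{-\Delta-\omega})^{-1}$. Fatou's lemma gives
\[
\liminf_{L\to\infty}I_\rho\ge\int_0^\infty e^{-\omega}
\int_A\int_C|k_\omega(y-x)|^2\,dy\,dx\,d\omega,\qquad
k_\omega(t)=\frac1{2\pi}\int_{\bf R}\frac{e^{ipt}\,dp}{1+e^{p^2-\omega}} .
\]

For large $\omega$, move the contour to ${\rm Im}\,p=\pi/\sqrt\omega$. On
this line ${\rm Im}\,p^2=\pm2\pi+o(1)$ wherever
$|{\rm Re}\,p^2-\omega|\le1$, so the denominator stays away from zero. We
cross just the two poles $p_0=\sqrt{\omega+i\pi}$ and $-\bar p_0$. For $t>0$
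this gives
\[
k_\omega(t)={\rm Im}\,\frac{e^{ip_0t}}{p_0}
+O\left(\sqrt\omega\,e^{-\pi t/\sqrt\omega}\right),\qquad
{\rm Im}\,p_0\le\frac\pi{2\sqrt\omega}.
\]
Keep only $r^{2/3}\le\omega\le r^{2/3}+1$. For $r\le t\le r+2$ the error is
negligible compared with the amplitude of the main term, which oscillates
with frequency at least $\sqrt\omega$. The triple integral is thus at least
$c\,r^{-2/3}\exp(-(1+\pi)r^{2/3})$.
\end{pf}

For fermions on a line, the Pauli principle gives $N_X^3\le Kh_X$ for a pair
of cells $X$. By the proof of Lemma~\ref{cells}, the ideal gas is then a
subcritical lattice system with $\alpha=2/3$. So Theorem~\ref{lattice}
applies to it, and by (\ref{ssa}) that theorem would be false with
$\gamma=1$.

\section{Outlook}

The global Markov property thus extends from spins to bosons, oscillators and
gases, although its exponential rate does not. A buffer whose width is a
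power of $\log(|\partial A|/\varepsilon)$ brings the conditional mutual
information below $\varepsilon$.

We have made no effort to optimise $\gamma$, and we have not found its best
value. In Theorem~\ref{lower} the exponent comes from particles of energy
$\omega$, which have probability $e^{-\omega}$ and move at a speed of order
$\sqrt\omega$. This leads us to expect the value $2/3$ for interacting gases
too, but we have no proof. Nor do we know whether the decay is exponential in
the Bose--Hubbard model. Hard cores, the long range of the Coulomb force, and
the borderline $\alpha=1$ lie outside our hypotheses. At $\alpha=1$ the
multiplier in Lemma~\ref{homological} no longer decays, and the dressing
would have to be done differently.

\begin{thebibliography}{99}
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, A rigorous
theory of many-body prethermalization for periodically driven and closed
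quantum systems, Commun. Math. Phys. {\bf 354} (2017), 809.
\bibitem{AL} H. Araki and E. H. Lieb, Entropy inequalities, Commun. Math.
Phys. {\bf 18} (1970), 160.
\bibitem{AM} H. Araki and H. Moriya, Equilibrium statistical mechanics of
fermion lattice systems, Rev. Math. Phys. {\bf 15} (2003), 93.
\bibitem{AHP} K. Audenaert, F. Hiai and D. Petz, Strongly subadditive
functions, Acta Math. Hungar. {\bf 128} (2010), 386.
\bibitem{BLMT} A. Bakshi, A. Liu, A. Moitra and E. Tang, A Dobrushin
condition for quantum Markov chains, arXiv:2510.08542.
\bibitem{BDL} S. Bravyi, D. DiVincenzo and D. Loss, Schrieffer--Wolff
transformation for quantum many-body systems, arXiv:1105.0675.
\bibitem{BP} W. Brown and D. Poulin, Quantum Markov networks and commuting
Hamiltonians, arXiv:1206.0755.
\bibitem{CR} C.-F. Chen and C. Rouz\'e, Quantum Gibbs states are locally
Markovian, arXiv:2504.02208.
\bibitem{CM} R. R. Coifman and Y. Meyer, Remarques sur l'analyse de Fourier
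\`a fen\^etre, C. R. Acad. Sci. Paris {\bf 312} (1991), 259.
\bibitem{FR} O. Fawzi and R. Renner, Quantum conditional mutual information
and approximate Markov chains, Commun. Math. Phys. {\bf 340} (2015), 575.
\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari and G. H. Low, Quantum
algorithm for simulating real time evolution of lattice Hamiltonians,
arXiv:1801.03922.
\bibitem{HLS} C. Hainzl, M. Lewin and J. P. Solovej, The thermodynamic limit
of quantum Coulomb systems. Part II. Applications, arXiv:0806.1709.
\bibitem{Hirschman} I. I. Hirschman, A convexity theorem for certain groups
of transformations, J. Analyse Math. {\bf 2} (1952), 209.
\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter,
Universal recovery maps and approximate sufficiency of quantum relative
entropy, Ann. Henri Poincar\'e {\bf 19} (2018), 2955.
\bibitem{KB} K. Kato and F. G. S. L. Brand\~ao, Quantum approximate Markov
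chains are thermal, Commun. Math. Phys. {\bf 370} (2019), 117.
\bibitem{Kuwahara} T. Kuwahara, Clustering of conditional mutual information
and quantum Markov structure at arbitrary temperatures, Phys. Rev. X
{\bf 15} (2025), 041010.
\bibitem{LS} M. Lemm and O. Siebert, Thermal area law for lattice bosons,
Quantum {\bf 7} (2023), 1083.
\bibitem{LR} E. H. Lieb and M. B. Ruskai, Proof of the strong subadditivity
of quantum-mechanical entropy, J. Math. Phys. {\bf 14} (1973), 1938.
\bibitem{NK} H. Nishikawa and T. Kuwahara, Quantum thermal states are
globally Markov at any temperature, arXiv:2612.29166.
\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical
Physics II}, Academic Press, 1975.
\bibitem{Ruelle} D. Ruelle, Superstable interactions in classical
statistical mechanics, Commun. Math. Phys. {\bf 18} (1970), 127.
\bibitem{Streater} R. F. Streater, The information manifold for relatively
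bounded potentials, arXiv preprint, October 1999.
\bibitem{TKG} X.-H. Tong, T. Kuwahara and Z. Gong, Clustering theorem for
Bose--Hubbard class Gibbs states, arXiv:2411.10759.
\bibitem{Widman} K.-O. Widman, H\"older continuity of solutions of elliptic
systems, Manuscripta Math. {\bf 5} (1971), 299.
\bibitem{WVHC} M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac,
Area laws in quantum systems: mutual information and correlations, Phys.
Rev. Lett. {\bf 100} (2008), 070502.
\bibitem{Yang} T. H. Yang, Improved estimate of local Markovianity for
quantum Gibbs states, arXiv:2609.38007.
\end{thebibliography}
\end{document}
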